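# An entropy out of equilibrium?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three theorems on reversible Anosov thermostats. In a slow process the entropy creation has a finite part, which is the integral of Ruelle's entropy form. The curvature of this form vanishes at the equilibrium states and nowhere else. At weak non-gradient fields it is already nonzero on positional forces.

## 1. Definitions.

The aim of these comments is to decide whether the entropy exchanged with a mechanical thermostat defines a state function out of equilibrium.

Gallavotti [1] argues that it does not, because a dissipative stationary state creates an amount of entropy that diverges with time. With Cohen he conjectured that such states have no entropy content [2]. The divergence can, however, be subtracted (Oono, Paniconi) [3]. Ruelle [4] computed formally the differential form that remains, showed that its curvature is zero at equilibrium, and expected it not to vanish in general. We prove that the curvature is nonzero at *every* dissipative reversible Anosov thermostat, in every dimension and at any distance from equilibrium.

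Let $Q$ be a closed connected Riemannian manifold of dimension $n\ge2$. The phase space is its unit tangent bundle $\pi:M\to Q$, with Liouville probability $m$ and time reversal $I(x,v)=(x,-v)$. All data are $C^\infty$. The equations of motion are
$$\dot x=v,\qquad \frac{Dv}{dt}=\Phi(x,v),\qquad\text{with}\quad \Phi\perp v,\quad \Phi(x,-v)=\Phi(x,v).$$

(•) The generator $F$ of the flow $\varphi^t$ lies in $G+\mathcal V$. Here $G$ generates the geodesic flow, and $\mathcal V$, the space of *forces*, consists of the vertical vector fields $X$ with $I_*X=-X$. The *phase space contraction rate* is $\sigma=-\operatorname{div}F$, and we put $\sigma_X=-\operatorname{div}X$. Both are odd under $I$.

A vector field $E$ on $Q$, with the Gaussian isokinetic thermostat, gives the *positional force* $X_E=E-(E\cdot v)v$. For it $\sigma_{X_E}=(n-1)E\cdot v$, which is the heat ceded per unit time divided by the temperature.

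(•) The *chaotic hypothesis* will mean that $F$ belongs to the open set $\mathcal A\subset G+\mathcal V$ of transitive Anosov vector fields. For instance, $\mathcal A$ contains a neighbourhood of $G$ if $Q$ is negatively curved. We write $TM=E^s\oplus\mathbb RF\oplus E^u$, we call $\mu$ the SRB distribution, and we set $\sigma_+=\mu(\sigma)$. An *equilibrium* is an $F$ with $\sigma_+=0$.

These flows are mixing. Indeed $I$ acts trivially on $H_1(M,\mathbb R)$, so a closed orbit and its time reverse have opposite homology classes, and the flow cannot be a suspension [5].

We use three groups of known results, valid for any transitive Anosov flow. Below $\|\cdot\|_j$ is the $C^j$ norm, and measures are identified with distributions by means of $m$.

(•) **A. Ergodic theory** [6–9]. The measure $\mu$ is ergodic, has full support, and gives the forward time averages of $m$-almost all points. If the flow is mixing, absolutely continuous probabilities evolve weakly to $\mu$. A fixed deviation of a time average from its mean has exponentially small $\mu$-probability. Finally $\sigma_+\ge0$, with equality exactly when $\mu$ has a smooth positive density.

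(•) **B. The resolvent** [10–12]. Let $\Gamma_u,\Gamma_s\subset T^*M\setminus0$ be the annihilators of $E^u\oplus\mathbb RF$ and $E^s\oplus\mathbb RF$. Let $\mathcal D_u,\mathcal D_s$ be the distributions with wave front set in these cones. The cones are disjoint, so the pairing $\langle\cdot,\cdot\rangle$ of $\mathcal D_u$ with $\mathcal D_s$ is defined and allows integration by parts [13].

The resolvent $A\mapsto\int_0^\infty e^{-\lambda t}A\circ\varphi^t\,dt$ continues meromorphically on $\mathcal D_s$. At $\lambda=0$ it has a simple pole with residue $A\mapsto\langle\mu,A\rangle$, and $\mu\in\mathcal D_u$. The constant term $R$ satisfies
$$FRA=RFA=\langle\mu,A\rangle-A,\qquad \langle\mu,RA\rangle=0,$$
and its transpose $R^*$ acts on $\mathcal D_u$.

If $F$ and a smooth function $A$ depend smoothly on finitely many parameters, so do $\mu$ and $RA$. This holds locally in the parameters, in Hörmander's spaces $\mathcal D'_\Gamma$, with $\Gamma$ any small conic neighbourhood of $\Gamma_u$ or $\Gamma_s$ respectively. In [12] the dependence is expressed in anisotropic Sobolev spaces of arbitrarily high order, on a neighbourhood of $F$ independent of the order. Ellipticity and propagation of singularities give the present form.

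(•) Put $\psi=R\sigma$, so that
$$F\psi=\sigma_+-\sigma,\qquad F\mu=\sigma\mu,\qquad\langle\mu,\psi\rangle=0. \tag{1}$$
Write $\mu_X,\psi_X$ for the derivatives when $F$ is varied in the direction $X$. Ruelle's *entropy form* $\gamma$ and its *curvature* $\Omega=d\gamma$ are
$$\gamma(X)=\langle\mu_X,\psi\rangle=-\langle\mu,\psi_X\rangle,\qquad 
\Omega(X,Y)=\langle\mu_Y,\psi_X\rangle-\langle\mu_X,\psi_Y\rangle. \tag{2}$$
Differentiating $\langle\mu,Fw\rangle=0$ gives $\langle\mu_X,A\rangle=\langle\mu,XRA\rangle$. Hence $\gamma(X)=\langle\mu,XR^2\sigma\rangle$, which is formula (7) of [4]. Along a family of equilibria with densities $\rho$ one has $\psi=-\log\rho+\text{const}$, and $\gamma$ is the differential of the Gibbs entropy.

In the same way, the derivative of $\sigma_+$ in the direction of an arbitrary vector field $V$ is
$$\ell(V)=\langle\mu,V\psi\rangle-\mu(\operatorname{div}V). \tag{3}$$

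(•) **C. Linear response** (Ruelle [14], Section 7, Theorem B and Proposition 19 of the arXiv version). Let $P$ be the projection on $E^u\oplus\mathbb RF$ along $E^s$; it is Hölder continuous. Let $C_V$ be the divergence of $PV$ along weak unstable leaves, relative to the conditional measures of $\mu$. Then $C_V$ is Hölder continuous and $\mu(C_V)=0$.

The derivative $\langle\mu_V,\sigma\rangle$ is a term bounded by $C\|V\|_0$, minus the time-integrated correlation of $C_V$ with $\sigma-\sigma_+$. In a Markov coding this correlation is a series. Its $j$-th term pairs the integrals of the two functions over orbit segments $j$ symbols apart, in a mixing Gibbs state.

We draw an estimate from this. Being a divergence, $C_V$ satisfies
$$C_{gV}=g\,C_V+dg(PV). \tag{4}$$
Expanding $V$ in fixed local frames shows that $\|C_V\|_0\le C\|V\|_1$, and that a Hölder norm of $C_V$ is at most $C\|V\|_2$. So the $j$-th term of the series is bounded both by $C\mu(|C_V|)$ and by $C\theta^j\|V\|_2$, with $\theta<1$. For every $N\ge1$ it follows that
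$$|\ell(V)+\mu(\operatorname{div}V)|\le C\big(\|V\|_0+N\mu(|C_V|)+\theta^N\|V\|_2\big). \tag{5}$$

## 2. Entropy creation in slow processes.

Let $F_\tau$, $0\le\tau\le1$, be a piecewise smooth path in $\mathcal A$. Start in the SRB state of $F_0$, and let $\nu_t$ be its evolution under the time-dependent field $F_{t/\Theta}$. The *entropy creation* in the process is
$$\Delta(\Theta)=\int_0^\Theta\nu_t(\sigma_{t/\Theta})\,dt .$$

(•) **Theorem 1.** *As $\Theta\to\infty$,*
$$\Delta(\Theta)=\Theta\int_0^1\sigma_+(F_\tau)\,d\tau+\Delta^{\rm ex}+o(1),\qquad \Delta^{\rm ex}=-\int_{\rm path}\gamma .$$

The first term is the quantity called $\Delta$ in [1]. No rate of mixing is assumed. A nonequilibrium entropy in the sense of Clausius would be a function $S$ with $S(F_1)-S(F_0)=-\Delta^{\rm ex}$. The main result locates the obstruction exactly.

(•) **Theorem 2.** *For $F\in\mathcal A$ the following are equivalent:*

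*(a) $\sigma_+=0$;*

*(b) $\Omega(X,Y)=0$ for all forces $X,Y\in\mathcal V$;*

*(c) $F$ is a critical point of $\sigma_+$, that is, $\ell(X)=0$ for all $X\in\mathcal V$.*

*If $\sigma_+>0$, the forces violating (b) and (c) can be taken with support in $U\cup IU$, for any open set $U\subset M$ on which $\Phi$ is not identically zero.*

(•) **Corollary.** *Let $F\in\mathcal A$ have $\sigma_+>0$. Every neighbourhood of $F$ contains cycles based at $F$ on which $\Delta^{\rm ex}$ takes any prescribed real value. Hence no real function $S$ on such a neighbourhood, however irregular, satisfies even the inequality $S(F_1)-S(F_0)\ge-\Delta^{\rm ex}$ for all paths.*

*Proof.* Take $X,Y$ with $\Omega(X,Y)\ne0$. By Stokes' theorem, small loops of both orientations in the plane $F+\mathbb RX+\mathbb RY$ give all values in an interval around $0$. Repeating these loops gives all real values. A cycle with $\Delta^{\rm ex}<0$ contradicts the inequality. ∎

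*Remark:* Subtracting some other rate $\kappa(F)$ in place of $\sigma_+(F)$ does not help, since the remainder then diverges on a constant path.

(•) The forces constructed for Theorem 2 are general reversible force laws. At weak fields one can stay within the positional forces considered in [1,4].

**Theorem 3.** *Suppose that the geodesic flow is Anosov, and let $E$ be any vector field on $Q$ which is not a gradient. There are positional forces $X,Y$, with $X$ coming from a potential, and a constant $K>0$ such that at $F=G+\varepsilon X_E$*
$$\Omega(X,Y)=-\tfrac12K\varepsilon+O(\varepsilon^2).$$

So for small $\varepsilon\ne0$ the Corollary holds with cycles of positional forces. The entropy that Ruelle defines to second order around equilibrium cannot be extended to third order.

(•) *Proof of Theorem 1.* We first show that $\nu_t$ stays uniformly smooth along unstable directions.

Extend the path by $F_\tau=F_0$ for $\tau<0$. Choose $T$ so that the time $T$ map of each $F_\tau$ expands a narrow cone field around its $E^u$ and maps that cone field strictly into itself. For large $\Theta$, the time $T$ maps of the driven system are uniformly close to these maps in every $C^k$ norm. The usual graph transform and distortion estimates [15] therefore apply to their compositions, and give two facts.

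First, the images at time $t$ of the strong unstable leaves of $F_0$ have $C^k$ geometry bounded uniformly in $t$ and $\Theta$, for each $k$. Their tangent spaces approach $E^u(F_{t/\Theta})$ uniformly as $\Theta\to\infty$.

Second, on plaques of fixed size in these leaves, the conditional densities of $\nu_t$ are the products of ratios of unstable Jacobians along the past. Their logarithms are thus uniformly bounded in each $C^k$.

By a partition of unity, $\nu_t$ is then an average of smooth compactly supported measures on discs, with uniform bounds. The Fourier transform of such a measure decays faster than any power away from the conormal directions of its disc. The annihilator of $E^u$ does not meet $\Gamma_s$. Hence, locally in $\tau$ and for large $\Theta$, the measures $\nu_{\tau\Theta}$ are bounded in a space $\mathcal D'_\Gamma$, with $\Gamma$ a closed cone disjoint from $\Gamma_s$. By B they can be paired with $\psi_\tau$ and $\partial_\tau\psi_\tau$, and the pairings are uniformly bounded.

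Next we show that $\nu_{\tau\Theta}\to\mu_\tau$ weakly. For a continuous function $A$ and a fixed $L$,
$$\nu_{\tau\Theta}(A)=\nu_{\tau\Theta-L}(A\circ\varphi_\tau^L)+o(1).$$
As $\Theta\to\infty$, the measures composing $\nu_{\tau\Theta-L}$ accumulate on a compact family of smooth measures on strong unstable discs of $F_\tau$. Thickening such a measure slightly along weak stable leaves makes it absolutely continuous, and changes the integral of $A\circ\varphi^L_\tau$ by an amount that is small uniformly in $L$. By A, these measures therefore equidistribute to $\mu_\tau$ as $L\to\infty$, uniformly on the family. This proves weak convergence. Together with the bounds above, it gives convergence in $\mathcal D'_\Gamma$.

Finally, by (1),
$$\frac d{dt}\langle\nu_t,\psi_{t/\Theta}\rangle=\sigma_+(F_{t/\Theta})-\nu_t(\sigma_{t/\Theta})+\Theta^{-1}\langle\nu_t,\partial_\tau\psi_\tau|_{\tau=t/\Theta}\rangle .$$
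Integrating,
$$\Delta(\Theta)-\Theta\int_0^1\sigma_+\,d\tau=\langle\mu_0,\psi_0\rangle-\langle\nu_\Theta,\psi_1\rangle+\int_0^1\langle\nu_{\tau\Theta},\partial_\tau\psi_\tau\rangle\,d\tau .$$
The first term is zero, and the second tends to $-\langle\mu_1,\psi_1\rangle=0$. By dominated convergence and (2), the third tends to $-\int\gamma$. ∎

## 3. Curvature and dissipation.

This section proves Theorem 2. We evaluate $\Omega$ on forces which only change the coordinates in phase space. If it vanishes on them, $\ell$ is bounded by the uniform norm on a large class of vector fields. That bound will force $\mu$ to have a density.

(•) *Equilibrium.* Since $\sigma_+\ge0$, (a) implies (c).

That (a) implies (b) is Ruelle's argument [4]. Replacing $m$ by a fixed smooth probability $\rho m$ changes $\psi$ by $\log\rho+\text{const}$. This changes $\gamma$ by the exact form $d\,\mu(\log\rho)$, and leaves $\Omega$ unchanged. At an equilibrium we may therefore take $m=\mu$, a measure which is smooth and $I$-invariant. Then $\sigma=\psi=0$, and (1) gives $F\psi_X=-\sigma_X$ and $F\mu_X=\sigma_X$. The map $I$ exchanges $\mathcal D_u$ with $\mathcal D_s$, and $\sigma_X$ is odd, so
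$$\psi_X=R\sigma_X,\qquad \mu_X=R^*\sigma_X=-\psi_X\circ I. \tag{6}$$
Thus $\langle\mu_X,\psi_Y\rangle$ is symmetric in $X,Y$, and $\Omega=0$.

(•) **Lemma 1.** *For all vector fields $V,W$ and all functions $g$ on $M$,*
$$\Omega([V,F],[W,F])=\ell([V,W]),\qquad \ell([V,F])=0,\qquad \ell(gF)=\sigma_+\,\mu(g).$$

*Proof.* Let $h_t$ be the flow of $V$, and write $h_t^*m=J_tm$. The family $F_t=h_t^*F$ has tangent $X=[V,F]$. Its SRB measure is $h_t^*\mu$, and its contraction rate is $\sigma\circ h_t+F_t\log J_t$. So $\sigma_+$ is constant along the family, which is the second identity. Also $\psi_t=\psi\circ h_t-\log J_t+\text{const}$. Differentiating,
$$\langle\mu_X,A\rangle=-\langle\mu,VA\rangle,\qquad \psi_X=V\psi-\operatorname{div}V+\text{const}.$$
Insert this, and the same formulae for $W$, in (2). The curvature equals
$$\langle\mu,V(W\psi-\operatorname{div}W)\rangle-\langle\mu,W(V\psi-\operatorname{div}V)\rangle=\langle\mu,[V,W]\psi\rangle-\mu(\operatorname{div}[V,W]),$$
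which is $\ell([V,W])$ by (3). The last identity follows from (1), (3) and $\mu(Fg)=0$. ∎

(•) Assume from now on that $\sigma_+>0$; in particular $\Phi\not\equiv0$. Shrink the given set $U$ to a coordinate ball on which $\Phi\ne0$, with $U\cap IU=\emptyset$. Since $F$ is not vertical, we may also assume that $U$ carries a function $\zeta$ and a vertical field $e_0$ with $F\zeta\ne0$ and $e_0\zeta=1$. For vector fields $V$ with compact support in $U$, put
$$L_\pm(V)=\ell(V\pm I_*V).$$

**Lemma 2.** *If $\Omega$ vanishes on the forces supported in $U\cup IU$, then $|L_+(V)|\le C\|V\|_0$. If $\ell$ vanishes on these forces, then $|L_-(V)|\le C\|V\|_0$.*

*Proof.* Identify vertical vectors at $(x,v)$ with vectors orthogonal to $v$. Let $\nabla_F$ be the covariant derivative along trajectories. Since the connection has no torsion, every vector field $W$ satisfies
$$\pi_*[W,F]=W^{\rm vert}-\nabla_F(\pi_*W). \tag{7}$$

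Assume the first hypothesis. Call $W$ *admissible* if it is supported in $U$ and $[W,F]$ is vertical. In that case $[W+I_*W,F]=[W,F]-I_*[W,F]$ is a force. Since $U\cap IU=\emptyset$, Lemma 1 gives
$$L_+([W,W'])=0\quad\text{for all admissible }W,W'. \tag{8}$$
By linearity this also holds for complex fields.

By (7), the field with horizontal part $a$ and vertical part $\nabla_Fa$ is admissible as soon as it is tangent to $M$. The condition for this is $v\cdot\nabla_Fa=0$, that is, $F(v\cdot a)=\Phi\cdot a$. For any $a_0\perp v$ supported in $U$ and any real $k\neq0$, it is solved exactly by
$$a=e^{ik\zeta}\Big(a_0+\frac1k\Big(w\,v+\frac{Fw}{|\Phi|^2}\,\Phi\Big)\Big),\qquad w=\frac{\Phi\cdot a_0}{iF\zeta}.$$
Given a vertical field $A$ supported in $U$, take $a_0=A/(iF\zeta)$. Given another such field $B$, do the same with $-\zeta$ in place of $\zeta$. We obtain admissible fields
$$W=e^{ik\zeta}(kA+A_0+k^{-1}A_1),\qquad W'=e^{-ik\zeta}(kB+B_0+k^{-1}B_1),$$
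with $A_j,B_j$ independent of $k$.

The exponentials cancel in $[W,W']$, which is therefore a Laurent polynomial in $k$. By (8), $L_+$ vanishes on each of its coefficients. The coefficient of $k^3$ gives
$$L_+\big((A\zeta)B+(B\zeta)A\big)=0.$$
Choosing $A=e_0$ on the support of $B$, we get $L_+(B+(B\zeta)e_0)=0$. The case $B=ge_0$ shows that $L_+(ge_0)=0$ for all $g$. Hence $L_+(B)=0$ for every vertical $B$ supported in $U$.

Under the second hypothesis $L_-(B)=0$ for the same fields $B$, because $B-I_*B$ is a force.

Now let $V$ be any vector field supported in $U$. By (7) it can be written as
$$V=gF+[B,F]+B',\qquad g=v\cdot\pi_*V,$$
with $B,B'$ vertical and supported in $U$. Since $I_*[B,F]=-[I_*B,F]$, Lemma 1 gives, in the respective case, $L_\pm(V)=\sigma_+\,\mu(g\mp g\circ I)$. This is bounded by $C\|V\|_0$. ∎

(•) The next lemma excludes both conclusions of Lemma 2, and so completes the proof of Theorem 2.

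**Lemma 3.** *If $\sigma_+>0$, neither $L_+$ nor $L_-$ satisfies a bound $|L_\pm(V)|\le C\|V\|_0$.*

*Proof.* Suppose that one of them does. Fix a closed ball $U'\subset U$. For small $r$, let $g$ be any smooth function supported in $U'$ with
$$\|g\|_j\le r^{1-j},\qquad j=0,1,2. \tag{9}$$
We shall show that for each coordinate field $\partial_i$
$$|\mu(\partial_ig)|\le Cr^\beta . \tag{10}$$
Here and below $C$ and $\beta>0$ are independent of $r$ and $g$, and may change from line to line.

*The unstable and neutral directions.* By (4) and $\mu(C_{g\partial_i})=0$,
$$\mu\big(dg(P\partial_i)\big)=-\mu(g\,C_{\partial_i})=O(r).$$
It remains to bound $\mu(dg(e))$, where $e=(1-P)\partial_i$ is a Hölder section of $E^s$.

*Separating $\mu$ from its time reverse.* The function $\bar\sigma_T=\frac1{2T}\int_{-T}^T\sigma\circ\varphi^t\,dt$ is odd under $I$. Let $\eta$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $\chi=\eta(\bar\sigma_T/\sigma_+)$.

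For some $\Lambda>0$ we have $\|\chi\|_j\le Ce^{j\Lambda T}$ for $j\le2$. Choose $T$ so that $e^{\Lambda T}=r^{-1/2}$. Both $\{\chi\ne1\}$ and $I(\operatorname{supp}\chi)$ lie in $\{\bar\sigma_T\le\sigma_+/2\}$. The large deviation bound in A gives
$$\mu(\chi\ne1)+\mu(I\operatorname{supp}\chi)\le Cr^\beta. \tag{11}$$

*The stable directions.* Mollify $e$ at scale $r^{1/2}$. This gives a smooth field $\tilde e$ with $|\tilde e-e|\le Cr^\beta$ and $\|\tilde e\|_j\le Cr^{-j/2}$ on $U'$. The field $V=\chi g\tilde e$ satisfies
$$\|V\|_0\le Cr,\qquad\|V\|_1\le C,\qquad\|V\|_2\le C/r .$$
A derivative falling on $\chi$ or $\tilde e$ contributes only $O(r^{1/2})$. Using (4) and $Pe=0$, we get, uniformly on $M$,
$$\operatorname{div}V=\chi\,dg(e)+O(r^\beta),\qquad C_V=\chi\,dg(P\tilde e)+O(r^{1/2})=O(r^\beta).$$
Apply (5) with $N=O(\log\frac1r)$ chosen so that $\theta^N\le r^2$. Together with (11), this yields
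$$\ell(V)=-\mu(dg(e))+O(r^\beta).$$

The functions $\operatorname{div}I_*V$ and $C_{I_*V}$ are uniformly bounded and vanish outside $I\operatorname{supp}\chi$. So (5) and (11) give $\ell(I_*V)=O(r^\beta)$. By hypothesis $\ell(V)\pm\ell(I_*V)=O(r)$. Hence $\mu(dg(e))=O(r^\beta)$, and (10) is proved.

*Absolute continuity.* Let $\kappa\ge0$ be a nonzero smooth function supported in the interior of $U'$, and regard $\mu'=\kappa\mu$ as a measure on $\mathbb R^{2n-1}$. Applying (10) to $\kappa g$ gives $|\mu'(\partial_ig)|\le Cr^\beta$ for every $g$ satisfying (9), whatever its support.

Let $H_r$ be the Gaussian kernel of variance $r^2$, so that $\partial_rH_r=r\sum_i\partial_i^2H_r$. If $|h|\le1$, the functions $g_i=r^2\,\partial_iH_r*h$ satisfy (9) up to a constant factor. Therefore
$$\Big|\int h\;\partial_r(\mu'*H_r)\Big|=\frac1r\Big|\sum_i\mu'(\partial_ig_i)\Big|\le Cr^{\beta-1}.$$
The right side is integrable at $r=0$, so $\mu'*H_r$ converges in $L^1$. Thus $\mu'$ is absolutely continuous. It is nonzero because $\mu$ has full support.

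On the other hand, by A and time reversal, the *backward* time average of $\sigma$ equals $-\sigma_+$ at $m$-almost every point. By ergodicity it equals $+\sigma_+$ at $\mu$-almost every point. So $\mu$ is singular with respect to $m$, a contradiction. ∎

## 4. Positional forces.

This section proves Theorem 3. Put $Z=X_E$ and $b=\sigma_Z$. Let $Y$ be a positional force, and put $c=\sigma_Y$. Let $u$ be a function on $Q$ with mean zero, and let $X=X_{\nabla u/(n-1)}$, so that $\sigma_X=Gu$. Here $\varphi^t$ is the geodesic flow and $A_t=A\circ\varphi^t$.

(•) Anosov geodesic flows are exponentially mixing (Liverani), and this extends to correlations of several functions (Dolgopyat) [16]. For three functions of mean zero there is $\alpha>0$ with
$$|m(u\,c_s\,b_t)|\le Ce^{-\alpha\max(|s|,|t|)}\|u\|_1\|c\|_1\|b\|_1. \tag{12}$$
So the third cumulant $K(u,c,b)=\iint_{\mathbb R^2}m(u\,c_s\,b_t)\,ds\,dt$ converges.

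**Lemma 4.** *At $F=G$, the derivative of $\Omega(X,Y)$ in the direction $Z$ is $-\frac12K(u,c,b)$.*

*Proof.* By (2), the derivative is
$$D=\langle\mu_{YZ},\psi_X\rangle+\langle\mu_Y,\psi_{XZ}\rangle-\langle\mu_{XZ},\psi_Y\rangle-\langle\mu_X,\psi_{YZ}\rangle .$$
Throughout $\mathcal A$, the distribution $\check\psi=\psi\circ I$ solves $F\check\psi=-\sigma_+-\sigma$. Differentiate this equation and $F\mu=\sigma\mu$ twice at $G$:
$$G\check\psi_{XZ}+X\check\psi_Z+Z\check\psi_X=\text{const},$$
$$G\mu_{XZ}+X\mu_Z+Z\mu_X=\sigma_X\mu_Z+\sigma_Z\mu_X .$$
Adding them and using (6), we find
$$\mu_{XZ}=-\check\psi_{XZ}+R^*(\sigma_X\mu_Z+\sigma_Z\mu_X)+\text{const},$$
and likewise for $\mu_{YZ}$.

Substitute these in $D$. The constants drop out, since $\psi_X$ and $\psi_Y$ have mean zero. The four terms containing second derivatives of $\psi$ cancel in pairs, by the $I$-invariance of $m$. By (6), $\psi_X=-u$ and $\mu_X=u$. What remains is
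$$D=-\langle cR^*b+bR^*c,\,Ru\rangle-\langle (Gu)R^*b+ub,\,R^2c\rangle .$$
Now $(Gu)R^*b+ub=G(uR^*b)$ and $GR^2c=-Rc$. An integration by parts gives
$$D=-\langle cR^*b,Ru\rangle-\langle bR^*c,Ru\rangle-\langle uR^*b,Rc\rangle .$$

For functions of mean zero, $\langle fR^*g,Rh\rangle=\int_0^\infty\!\int_0^\infty m(g_{-s}\,f\,h_t)\,ds\,dt$. To see this, let $\lambda\downarrow0$ in the two resolvents and use (12). The three pairings are thus the contributions to $K$ of the time orderings $(b,c,u)$, $(c,b,u)$ and $(b,u,c)$. The other three orderings are their reverses. They contribute the same amounts, because $u$ is even and $b,c$ are odd under $I$. ∎

(•) Since $\Omega=0$ at $G$, it remains to find $u$ and $c$ with $K(u,c,b)>0$. We need two facts.

First, the variance $\operatorname{Var}(b)=\int_{\mathbb R}m(b\,b_t)\,dt$ is positive. It vanishes only if $b$ is a coboundary, and this happens only if $E$ is a gradient [17]; see also [9, Section 2].

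Second, let $\delta$ be half the injectivity radius of $Q$. Uniformly in $t\ge\delta$,
$$\int_t^{t+1}m\{z:\ d(\pi z,\pi\varphi^sz)\le2r\}\,ds\le Cr^n. \tag{13}$$
To see this, fix $x$ and push the measure $dv\,ds$ to the universal cover by $(v,s)\mapsto\exp_x(sv)$. There are no conjugate points [18], so the image has a smooth density away from $x$. By bounded distortion for expanding wave fronts, this density varies by a bounded factor on each ball of radius $\delta/2$ centred at distance at least $\delta$ from $x$. The balls of this radius about the lifts of a point $y\in Q$ are disjoint. Those centred at a distance in $[t,t+1]$ from $x$ therefore have bounded total mass. Hence the image in $Q$ of $dv\,ds$, restricted to $s\in[t,t+1]$, has bounded density, which gives (13).

(•) Let $\eta\ge0$ now be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,1)$. For $p\in Q$ and small $r$, put
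$$u_p(x)=\eta\big(d(x,p)/r\big),\qquad K_p=K\big(u_p-m(u_p),\,u_pb,\,b\big).$$
The function $u_pb$ equals $\sigma_Y$ for the positional force $Y=X_{u_pE}$. We show that the average of $K_p$ over $p$ is positive.

Let $T=C_1\log\frac1r$ and $J=\int_{-T}^Tb_t\,dt$, so that $|J|\le CT$. If $C_1$ is large, (12) shows that restricting both time integrals to $[-T,T]$ changes $K_p$ by $O(r^{2n})$. Dropping the constant $m(u_p)=O(r^n)$ then changes it by $O(r^{2n}T^2)$. Thus
$$\int_QK_p\,dp=\int_{-T}^Tm(k_s\,b_s\,J)\,ds+O(r^{2n}T^2),\qquad k_s(z)=\int_Qu_p(\pi z)\,u_p(\pi\varphi^sz)\,dp .$$

The function $k_s$ is $O(r^n)$, and it vanishes unless $d(\pi z,\pi\varphi^sz)\le2r$. By (13) and time reversal, the times $\delta\le|s|\le T$ contribute $O(r^{2n}T^2)$.

Among the times $|s|\le\delta$, only $|s|\le2r$ contribute, and there $b_s=b+O(r)$. Comparison with the Euclidean metric at scale $r$ gives $\int_{-\delta}^\delta k_s\,ds=\kappa_0r^{n+1}(1+O(r))$, where $\kappa_0>0$ depends only on $n$ and $\eta$. Altogether
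$$\int_QK_p\,dp=\kappa_0r^{n+1}\big(m(bJ)+O(rT)+O(r^{n-1}T^2)\big).$$
Since $n\ge2$, the bracket tends to $\operatorname{Var}(b)>0$ as $r\to0$. So $K_p>0$ for some $r$ and $p$, and Theorem 3 follows from Lemma 4. ∎

## 5. Mechanical and stochastic thermostats.

(•) The question has mostly been studied for stochastic models. Near equilibrium, a Clausius relation for the excess heat holds up to a second order error (Komatsu, Nakagawa, Sasa, Tasaki) [19]. For Markov jump processes, the excess entropy production is the integral of a one-form whose curvature is nonzero in explicit examples (Sagawa, Hayakawa) [20]. A recent account is [21]. The use of the Poisson equation (1) in Theorem 1 comes from that theory.

In those models the stationary states have densities and relax exponentially. Here both $\mu$ and $\psi$ are singular. Slowly varying chaotic maps have been studied by Dobbs and Stenlund [22].

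(•) For mechanical thermostats the closest work is [4]. The form $\gamma$, its curvature, and the implication (a)⇒(b) are due to Ruelle. His derivation is formal and assumes exponential decay of correlations, and it does not establish nonzero curvature for any system. What is added here is the limit in Theorem 1, the two converse implications in Theorem 2, and Theorem 3.

The first identity of Lemma 1 has the shape of the Kirillov–Kostant–Souriau form on a coadjoint orbit. The step from (10) to absolute continuity is a standard Besov space argument.

(•) Dairbekov and Paternain proved that $\sigma_+>0$ for every non-gradient field in an Anosov Gaussian thermostat on a surface, and in any dimension at weak fields or under a curvature condition [9]. The Corollary applies to all these states. The equivalence of (a) and (c) says in addition that no dissipative thermostat is even a local minimum of the entropy creation rate among reversible force laws.

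(•) Three limits of the results should be noted.

- They concern finite systems at fixed kinetic energy which satisfy the chaotic hypothesis literally. No lower bound on the curvature per particle is obtained as $n\to\infty$.
- They exclude an entropy defined by subtracting the stationary creation rate. They do not address Boltzmann's entropy of macrostates, or subtractions that depend on the instantaneous state of the system, as in [23].
- At strong fields, Theorem 2 uses general reversible force laws. Whether positional forces always suffice there is not decided.
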